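\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\mesh}{\operatorname{mesh}}
\newcommand{\Ndim}{\dim_{\rm N}}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\delta}
\newcommand{\Del}{\Delta}
\newcommand{\Gam}{\Gamma}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\renewcommand{\phi}{\varphi}
\newcommand{\sub}{\subset}

\begin{document}

\title{Nagata dimension and optimal embeddings into products of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

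\maketitle


\section{Introduction}

Products of metric trees play much the same role for spaces of finite Nagata
dimension as euclidean spaces do for doubling spaces.
By Assouad's theorem~\cite{As}, every snowflake $(X,d^p)$, $0<p<1$, of a
doubling space has a bi-Lipschitz embedding into some $\R^N$. Naor and
Neiman~\cite{NN} showed that $N$ can be kept bounded as $p \to 1$.
For a space of Nagata dimension at most $n$, Lang and
Schlichenmaier~\cite[Thm.~1.3]{LS} constructed a bi-Lipschitz embedding of
$(X,d^p)$ into a product of $n+1$ metric trees, provided that $p$ is
sufficiently small. As they point out, the number of trees cannot be lowered
in general. In this paper we show that $n+1$ trees suffice for \emph{every}
$p \in (0,1)$, that the distortion can be taken of order $1/(1-p)$, and that
this order is best possible, even in dimension one and with any finite number
of trees. More generally, for every prescribed lower modulus of an embedding we
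determine the best upper modulus up to a constant factor.

It is convenient to work with colored coverings.

\begin{Def} \label{Def:type}
Let $n \ge 0$ be an integer and $c \ge 1$. A metric space $X$ is
\emph{of type $(n,c)$} if for every $s>0$ there are families
$\cC_0,\dots,\cC_n$ of sets of diameter at most $cs$, together covering $X$,
such that $d(x,y) > s$ whenever $x$ and $y$ lie in distinct members of the same
family.
\end{Def}

The Nagata dimension $\Ndim X$ is at most $n$ if and only if $X$ is of type
$(n,c)$ for some $c$, see~\cite[Prop.~2.5]{LS}. The term \emph{metric tree}
stands for $\R$-tree, and products of trees carry the sum metric.
In the statements below, $C$ denotes a constant that depends only on $n$
and~$c$.

\begin{Thm} \label{Thm:snow}
Let $X$ be a metric space of type $(n,c)$, and let $p \in (0,1)$. Then there is
a map $f$ from $X$ into a product of $n+1$ metric trees such that
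\[
d(x,y)^p \le d(f(x),f(y)) \le \frac{C}{1-p}\,d(x,y)^p
\quad \text{for all $x,y \in X$.}
\]
\end{Thm}

The argument of~\cite{LS} needs $p \le \log 2/\log(2+c')$ for a covering
constant $c' \ge 4$. Some related results are known for all exponents.
David~\cite{Dav} found Lipschitz light maps from $(X,d^p)$ to $\R^n$; these are
not injective in general. Gartland~\cite{Gar} proved that $(X,d^p)$ embeds
stochastically into trees. Aliaga and Medina~\cite{AM}, building on
Bartal~\cite{Bar}, bounded the stochastic distortion by a quantity of order
$1/(1-p)$ as $p \to 1$. In these results the number of trees is not bounded.
For lamplighter spaces of finite Nagata dimension, embeddings of all snowflakes
into finite products of trees are given in~\cite{GRR}.

Theorem~\ref{Thm:snow} is the case $\om(t) = t^p$ of the next result.
For a homeomorphism $\om \colon [0,\infty) \to [0,\infty)$ put $\Om(0) := 0$ and
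\begin{equation} \label{eq:Om}
\Om(t) := t \int_t^\infty \frac{\om(s)}{s^2}\,ds \quad \text{for $t>0$.}
\end{equation}

\begin{Thm} \label{Thm:main}
Let $X$ be a metric space of type $(n,c)$, and let $\om$ be a homeomorphism of
$[0,\infty)$ for which $\Om$ is finite. Then there is a map $f$ from $X$ into a
product of $n+1$ metric trees such that
\[
\om(d(x,y)) \le d(f(x),f(y)) \le C\,\Om(d(x,y))
\quad \text{for all $x,y \in X$.}
\]
\end{Thm}

If $\int_0^\infty \om(s)s^{-2}\,ds < \infty$, for example if
$\om(t) = t/(3+|\log t|)^2$, then $f$ is Lipschitz. Thus $X$ itself embeds into
a product of $n+1$ trees with only a polylogarithmic loss. If $X$ is uniformly
discrete, convergence of the integral at infinity is enough. Integral
conditions of this kind are familiar from the work of Gal~\cite{Gal} and
Tessera~\cite{Tes} on maps into $\ell^p$. Coarse embeddings into products of
$n+1$ trees, under the weaker assumption of asymptotic dimension at most $n$,
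go back to Dranishnikov~\cite{Dra}; see also~\cite{Kas}.

The upper bound in Theorem~\ref{Thm:main} is sharp for every $\om$, and a
single space shows this.

\begin{Thm} \label{Thm:sharp}
There is a countable metric space $Z$ of type $(1,6)$ with the following
property. Let $\om$ be a homeomorphism of $[0,\infty)$, let
$\psi \colon [0,\infty) \to [0,\infty)$ be nondecreasing, and suppose that $f$
maps $Z$ into a product of finitely many metric trees so that
\[
\om(d(x,y)) \le d(f(x),f(y)) \le \psi(d(x,y))
\quad \text{for all $x,y \in Z$.}
\]
Then $\psi(2^m) \ge \Om(2^m)$ for all $m \in \Z$, and $\psi \ge \Om/2$.
In particular, every embedding of $(Z,d^p)$ into such a product has distortion
at least $1/(1-p)$.
\end{Thm}

We record two further consequences of the construction.

\begin{Cor} \label{Cor:finite}
Every finite metric space $X$ of type $(n,c)$ with $|X| \ge 3$ embeds into a
product of $n+1$ metric trees with distortion at most $C \log|X|$.
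\end{Cor}

Following Cheeger and Kleiner~\cite{CK}, call a map \emph{$K$-Lipschitz light}
if it is $K$-Lipschitz and, for all $r>0$, every finite sequence with steps of
length at most $r$ whose image has diameter at most $r$ has diameter at most
$Kr$. The proof in~\cite{Dav} yields a constant that is exponential in
$1/(1-p)$. We obtain a linear one.

\begin{Thm} \label{Thm:light}
If $X$ is of type $(n,c)$ and $p \in (0,1)$, then there is a
$C/(1-p)$-Lipschitz light map from $(X,d^p)$ to $\R^n$.
\end{Thm}

Section~2 collects three basic constructions. One of them turns a real function
into a tree, so that our task is to find $n+1$ functions such that every point,
at every scale, lies on a peak of one of them.
As in~\cite{LS}, we use one tree for each color and make the corresponding
function constant on sets of that color. Each such step multiplies slopes by a
constant. Along a fixed sequence of scales $r^j$, the snowflake absorbs this
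loss only if $r$ is exponential in $1/(1-p)$.

Section~3 contains the main new ingredient, which avoids this problem.
By repeated composition with thin staircase functions, along level sets and
along tilted level sets, we make a given function almost flat on a system of
barriers. Every path of diameter $s$ has to cross a barrier of width about
$(1-p)s$. On the barriers the lost factor is recovered at once. The next step
of the construction can therefore be carried out at a scale that varies from
point to point and is comparable to the local width of the barriers.
This iteration is performed in section~4, where Theorems~\ref{Thm:main}
and~\ref{Thm:light} and Corollary~\ref{Cor:finite} are proved.

Section~5 is devoted to Theorem~\ref{Thm:sharp}. The space $Z$ is made of
countably branching diamond graphs, and the proof is an instance of the
midpoint argument used for Banach space targets in~\cite{BC}.


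\section{Basic constructions}

We write $B(x,t)$ for the closed ball. When a pair of points $x,y$ is under
consideration, we put $d := d(x,y)$ and $\Del g := g(x) - g(y)$ for any real
function $g$. A \emph{chain} is a finite sequence $\Gam = (z_0,\dots,z_l)$ of
points, $l \ge 0$. The length of its longest step is denoted by $\mesh\Gam$,
which is $0$ if $l = 0$.

A pair $(\om,\Om)$ of homeomorphisms of $[0,\infty)$ is called
\emph{admissible} if $\Om$ is continuously differentiable on $(0,\infty)$ and
\[
t\,\Om'(t) = \Om(t) - \om(t), \qquad \om(t) \le \tfrac12 \Om(t)
\quad \text{for all $t>0$.}
\]
For such a pair we put
\[
\eps(t) := \frac{\om(t)}{\Om(t)}, \qquad S(t) := \frac{\Om(t)}{t}, \qquad
\nu(t) := t\,\eps(t) = \frac{\om(t)}{S(t)},
\]
and $\nu(0) := 0$. The example to keep in mind is $\Om(t) = t^p$ and
$\eps = 1-p$, where $\frac12 \le p < 1$. We have $tS'/S = -\eps$ and
$0 < \eps \le \frac12$. Hence $S$ is decreasing, $\nu$ is increasing,
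$\nu(t) \le t/2$, and
\begin{equation} \label{eq:scale}
a\,\Om(t) \le \Om(at) \le \sqrt{a}\,\Om(t) \quad \text{for $0 < a \le 1$.}
\end{equation}
We use~(\ref{eq:scale}) without further reference. For $s \le t \le 4s$ it
gives $\eps(t) \ge \eps(s)/4$. Integrating $\eps(t)/t$ over $[m,2m]$ we obtain
\begin{equation} \label{eq:gain}
\exp(\eps(s)/6) \le \frac{S(m)}{S(2m)} \le 2
\quad \text{whenever $0 < s \le m \le 2s$.}
\end{equation}
The first lemma reduces Theorem~\ref{Thm:main} to admissible pairs.

\begin{Lem} \label{Lem:admissible}
Let $X$, $\om$ and $\Om$ be as in Theorem~\ref{Thm:main}. Then there exist a
homeomorphism $h$ of $[0,\infty)$ and an admissible pair $(\om_1,\Om_1)$ such
that $(X,h \circ d)$ is a metric space of type $(n,c)$,
$\Om_1 \circ h = \Om$, and $\om_1 \circ h \ge \om/2$.
\end{Lem}

\begin{proof}
Since $\Om(t) = \int_1^\infty \om(tu)u^{-2}\,du$, the function $\Om$ is a
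homeomorphism of $[0,\infty)$, and $\eps := \om/\Om$ takes values in $(0,1)$.
By~(\ref{eq:Om}), $t\Om'/\Om = 1-\eps$. Define $h$ by $h(1) = 1$ and
$th'/h = \min\{1,2(1-\eps)\}$. Then $\Om'/\Om \le h'/h \le 1/t$.
So $h$ extends to a homeomorphism of $[0,\infty)$, and $h(t)/t$ is
nonincreasing. It follows that $h \circ d$ is a metric, and it is of type
$(n,c)$ because $h(cs) \le c\,h(s)$. Put $\Om_1 := \Om \circ h^{-1}$ and
$\om_1 := \min\{\om,\Om/2\} \circ h^{-1}$. For $u = h(t)$ we get
\[
\frac{u\,\Om_1'(u)}{\Om_1(u)} = \max\bigl\{1-\eps(t),\tfrac12\bigr\}
= 1 - \frac{\om_1(u)}{\Om_1(u)},
\]
so the pair is admissible.
\end{proof}

By a \emph{gauge} we mean a $1$-Lipschitz function
$\rho \colon X \to (0,\infty)$. For a pair $x,y$ we then write
\[
m := \max\{\rho(x),\rho(y)\}, \qquad d_\rho = d_\rho(x,y) := d/m.
\]
The next lemma gives colored coverings of Whitney type. Its proof is a variant
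of the argument for unions in~\cite[Sect.~2]{LS}.

\begin{Lem} \label{Lem:cells}
For every $c \ge 1$ there is a constant $L \ge 100$ with the following property.
If $X$ is of type $(n,c)$ and $\rho$ is a gauge, then there are functions
$\phi_0,\dots,\phi_n \colon X \to [0,1]$ with $\max_k \phi_k = 1$, and
partitions of the sets $\{\phi_k > 0\}$ into nonempty subsets, called
\emph{cells of color $k$}, such that
\begin{enumerate}
\item[\rm (i)]
$d(x,y) \le \rho(x)/50$ if $x,y$ lie in the same cell;
\item[\rm (ii)]
$d_\rho(x,y) > 1/L$ if $x,y$ lie in distinct cells of the same color;
\item[\rm (iii)]
$|\Del\phi_k| \le L d_\rho$ and $|\Del\phi_B| \le L d_\rho$ for all pairs,
where $\phi_B := \phi_k \mathbf{1}_B$ for a cell $B$ of color $k$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $r := 125(c+2)$, $\alpha := 1/(8r^3)$ and $L := 2/\alpha$. For $i \in \Z$,
cover $R_i := \{r^i \le \rho < r^{i+1}\}$ by families
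$\cC^i_0,\dots,\cC^i_n$ of subsets of $R_i$ as in Definition~\ref{Def:type},
with $s = r^{i-1}$. Let $A_k$ be the union of all members of all $\cC^i_k$,
$i \in \Z$.

We claim that a chain in $A_k$ that starts at $x$, and whose steps satisfy
$d_\rho \le 4\alpha$, stays in $B(x,\rho(x)/100)$. A single step cannot lead
from this ball to the complement of $B(x,\rho(x)/4)$. By induction on the length
we may thus assume that the chain lies in the latter ball. Then it is
contained in $R_{i-1} \cup R_i$, where $i$ is the largest index such that it
meets $R_i$. Moreover $r^i \le \frac54\rho(x)$, and all steps have length at most
$4\alpha r^{i+1} \le r^{i-2}$. Hence every run of consecutive points in $R_{i-1}$
lies in one member of $\cC^{i-1}_k$. Successive visits to $R_i$ are therefore at
most $(c+2)r^{i-2} \le r^{i-1}$ apart, so they all lie in one member of
$\cC^i_k$. The diameter of the chain is at most
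\[
cr^{i-1} + 2(c+1)r^{i-2} \le (c+2)r^{i-1} = r^i/125 \le \rho(x)/100,
\]
which proves the claim.

Let $v_k := \min\{\alpha\rho,\, d(\cdot,A_k)\}$ and
$\phi_k := 1 - v_k/(\alpha\rho)$, where $d(\cdot,\emptyset) = \infty$.
The sets $A_k$ cover $X$, so $\max_k \phi_k = 1$. As $v_k$ is $1$-Lipschitz and
$v_k \le \alpha\rho$, we have $|\Del(v_k/\rho)| \le (1+\alpha)d_\rho$, hence
$|\Del\phi_k| \le Ld_\rho$. Put two points of $\{\phi_k > 0\}$ into the same
cell if they are joined within this set by a chain whose steps satisfy
$d_\rho \le \alpha$. Then~(ii) holds, and it implies the second estimate
in~(iii).

For each $x$ with $\phi_k(x) > 0$ choose $x' \in A_k$ with
$d(x,x') < \alpha\rho(x)$. If $d_\rho(x,y) \le \alpha$, then
$d_\rho(x',y') \le 3\alpha/(1-\alpha) \le 4\alpha$. By the claim, two points
$x,y$ of a cell satisfy
$d(x,y) \le \alpha\rho(x) + \rho(x')/100 + \alpha\rho(y)$.
Since $\rho$ is $1$-Lipschitz and $\alpha < 10^{-3}$, this gives~(i).
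\end{proof}

From now on $L$ denotes this constant. Cells of different colors are regarded as
different even if they agree as sets. We say that a pair of points is
\emph{$\rho$-close} if $d_\rho \le 1/L$. Such a pair meets at most one cell of
each color. For an admissible pair $(\om,\Om)$ we have
\begin{equation} \label{eq:close}
\begin{aligned}
\Om(m)\,d_\rho = S(m)\,d &\le \Om(d) &&\text{if $x,y$ are $\rho$-close,} \\
\Om(m) &\le L\,\Om(d) &&\text{otherwise.}
\end{aligned}
\end{equation}
The \emph{size} of a cell $B$ is $s_B := \inf_B \rho$.
By~\ref{Lem:cells}(i), $s_B \le \rho \le \frac{51}{50}s_B$ on $B$, and
\begin{equation} \label{eq:size}
s_B \le m \le 2s_B \quad \text{for every $\rho$-close pair that meets $B$.}
\end{equation}

The last construction is a version of the classical tree of components of the
superlevel sets of a function, with chains in place of paths. Given an
admissible pair and $g \colon X \to \R$, define the \emph{level} of a chain
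$\Gam = (z_0,\dots,z_l)$ by
\[
\ell_g(\Gam) := \min\bigl\{ g(z_i) - 2L\,\Om(d(z_i,z_j)) :\, |i-j| \le 1 \bigr\}.
\]
Thus $\ell_g(\Gam) \le \min_\Gam g$, and $\ell_g(\Gam)$ is nondecreasing in $g$.
Let $(x|y)_g$ be the supremum of the levels of all chains from $x$ to $y$.

\begin{Lem} \label{Lem:tree}
For every $g \colon X \to \R$ there is a map $f$ from $X$ into a metric tree
such that
\[
g(x) - (x|y)_g \le d(f(x),f(y)) \le |\Del g| + 4L\,\Om(d)
\quad \text{for all $x,y \in X$.}
\]
\end{Lem}

\begin{proof}
We drop the subscript $g$. The function $(x|y)$ is symmetric, $(x|x) = g(x)$,
and $(x|y) \le \min\{g(x),g(y)\}$. Concatenation of chains shows that
$(x|z) \ge \min\{(x|y),(y|z)\}$. Take the disjoint union of the rays
$\{x\} \times (-\infty,g(x)]$, $x \in X$, and identify $(x,h)$ with $(y,h)$ if
$h \le (x|y)$. This is an equivalence relation. On the quotient $T$ put
\[
d((x,h),(y,h')) := h + h' - 2\min\{h,h',(x|y)\}.
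\]
Any finitely many of the rays form a simplicial tree, on which this is the path
metric. Hence $T$ is a metric tree. Let $f(x) := (x,g(x))$, so that
$d(f(x),f(y)) = g(x) + g(y) - 2(x|y)$. The lower bound follows from
$(x|y) \le g(y)$, and the upper bound from the chain $(x,y)$.
\end{proof}


\section{Flattening along barriers}

Throughout this section, $X$ is a \emph{finite} metric space of type $(n,c)$ and
$(\om,\Om)$ is an admissible pair. The \emph{width} of a chain with respect to
a gauge $\rho$ is
\[
w_\rho(\Gam) := \max\{\mesh\Gam,\, \textstyle\max_\Gam \rho\}.
\]
The following proposition replaces a large constant $M$ by a small constant
$\theta$, at the price of passing to a smaller gauge. Property~(iv) says that
the new gauge cannot be too small along the whole of a fine chain.

\begin{Pro} \label{Pro:flat}
For $M \ge 1$ and $\theta \in (0,1)$ there is a constant $\kappa_0 \in (0,1)$,
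depending only on $n,c,M,\theta$, such that the following holds. Let $\rho$ be a
gauge, and suppose that $u \colon X \to \R$ satisfies
\begin{equation} \label{eq:slope}
|\Del u| \le M S(m)\,d \quad \text{for all $\rho$-close pairs.}
\end{equation}
Then there exist a function $\hat u \colon X \to \R$ and a gauge
$\hat\rho \le \theta\rho$ such that
\begin{enumerate}
\item[\rm (i)]
$0 \le u - \hat u \le \theta\,\Om(\rho)$;
\item[\rm (ii)]
$|\Del(\hat u - u)| \le 4M\,\Om(d)$ for all pairs;
\item[\rm (iii)]
$|\Del\hat u| \le \theta\,\Om(d)$ whenever $d(x,y) \le \hat\rho(x)$;
\item[\rm (iv)]
$w_{\hat\rho}(\Gam) \ge \kappa_0 \min\{\nu(\diam\Gam),\, w_\rho(\Gam)\}$
for every chain $\Gam$.
\end{enumerate}
\end{Pro}

Note that~(\ref{eq:slope}) remains true if $\rho$ is replaced by a smaller
gauge, because $S$ is decreasing.

\begin{proof}
Put $N := 2(n+1)$, $\eta := \theta/(24L)$ and $\beta := \eta/(12M)$.
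We modify $u$ in stages $i = 0,1,2,\dots$. For stage $i$ we fix cells for the
gauge $2^{-i}\rho$; their sizes $s_B$ refer to this gauge. Put
\[
\lam_B := \eta\,\Om(s_B), \qquad \chi_B := \min\{1,4\phi_B\}, \qquad
\del_B := \begin{cases}
1/(30N) & \text{if $i = 0$,} \\
\eps(s_B)/(30N) & \text{if $i \ge 1$.}
\end{cases}
\]
Let $\sig_B \colon \R \to [-\del_B,0]$ be the continuous $1$-periodic function
that satisfies $\sig_B(t) = -t$ on $[0,\del_B]$ and is affine on $[\del_B,1]$.
Its difference quotients lie in $[-1,2\del_B]$. A \emph{move} with color $k$
and tilt $a \in \{0,8\}$ replaces the current function $f$ by
\begin{equation} \label{eq:move}
f^+ := f + \sum_B \lam_B\, \chi_B\, \sig_B\bigl(f/\lam_B + a\phi_B\bigr),
\end{equation}
where $B$ runs over the cells of color $k$ of the stage. Each stage consists of
$N$ moves: for each color in turn, a move with tilt $0$ is followed by a move
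with tilt $8$. Let $u_i$ be the function at the beginning of stage $i$, where
$u_0 = u$. By a \emph{function of stage $i$} we mean the input or output of one
of its moves.

A move of stage $i$ never raises the function, and it lowers it by at most
$\eta\,\Om(2^{-i}\rho)/(30N)$. Since $\sum_{j \ge 0} 2^{-j/2} < 4$, the limit
$\hat u := \lim u_i$ exists, and
\begin{equation} \label{eq:tail}
0 \le u_i - \hat u \le \eta\,\Om(2^{-i}\rho) \quad \text{for all $i$.}
\end{equation}
This gives~(i).

\smallskip
\emph{Growth of differences.}
Fix a pair $x \ne y$, and let $m = \max\{\rho(x),\rho(y)\}$. Put
$e_i := S(2^{-i}m)\,d$, and call the pair \emph{$i$-close} if it is
$2^{-i}\rho$-close. Suppose that it is $i$-close, and consider a move of stage
$i$. At most one cell in~(\ref{eq:move}) meets the pair, and
$\Del f^+ = \Del f$ if there is none. If $B$ is such a cell, then
$s_B \le 2^{-i}m \le 2s_B$ by~(\ref{eq:size}), and hence
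\begin{equation} \label{eq:tilt}
8\lam_B |\Del\phi_B| \le 8L\eta\, e_i.
\end{equation}
Let $\tau \in [-1,2\del_B]$ be the product of $\chi_B(x)$ with the difference
quotient of $\sig_B$ between its arguments at $x$ and $y$ (or $\tau = 0$ if
these agree). Then
\[
\Del f^+ = (1+\tau)\,\Del f + \tau a\lam_B\,\Del\phi_B
+ \lam_B\, \sig_B\bigl(f(y)/\lam_B + a\phi_B(y)\bigr)\,\Del\chi_B.
\]
We have $|1+\tau| + |\tau| \le 1 + 4\del_B$, and the last term is at most
$4\del_B\lam_B|\Del\phi_B|$ in absolute value. Therefore
\begin{equation} \label{eq:onemove}
|\Del f^+| \le (1 + 5\del_B) \max\{|\Del f|,\, 8L\eta\, e_i\}.
\end{equation}
If $i = 0$, then $(1+5\del_B)^N \le 2$. If $i \ge 1$, then~(\ref{eq:gain})
yields
\begin{equation} \label{eq:product}
(1+5\del_B)^N \le \exp(\eps(s_B)/6) \le e_i/e_{i-1} \le 2.
\end{equation}
From this we deduce the following assertion.

\begin{enumerate}
\item[$(*)$]
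\emph{Suppose that the pair is $i$-close, $A \ge 8L\eta$, and
$|\Del f| \le Ae_i$ for some function $f$ of stage $i$. Then
$|\Del f'| \le 2Ae_j$ for every later function $f'$ of a stage $j \ge i$ for
which the pair is $j$-close. Moreover, $|\Del\hat u| \le 3A\,\Om(d)$.}
\end{enumerate}

Indeed, (\ref{eq:onemove}) gives the bound $2Ae_i$ until the end of stage $i$.
If a stage $j > i$ begins with the bound $2Ae_{j-1}$, which is at least
$8L\eta\,e_j$, then~(\ref{eq:onemove}) and~(\ref{eq:product}) give the bound
$2Ae_j$ throughout this stage. Now let $j$ be the largest index such that the
pair is $j$-close. By~(\ref{eq:close}), $e_j \le \Om(d)$ and
$\Om(2^{-j-1}m) \le L\,\Om(d)$. Using~(\ref{eq:tail}) for $u_{j+1}$ we get
$|\Del\hat u| \le (2A + L\eta)\,\Om(d) \le 3A\,\Om(d)$. This proves~$(*)$.

Apply~$(*)$ with $i = 0$, $f = u$ and $A = M$. It shows that
\begin{equation} \label{eq:apriori}
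|\Del f| \le 2Me_i \quad
\text{for all functions $f$ of stage $i$ and all $i$-close pairs,}
\end{equation}
and it gives~(ii) for $\rho$-close pairs. For the other pairs,~(ii) follows
from~(\ref{eq:tail}) and~(\ref{eq:close}).

\smallskip
\emph{The new gauge.}
Call a set \emph{flat} if $|\Del\hat u| \le \theta\,\Om(d)$ for all pairs in it.
Let $R(x)$ be the supremum of all $t$ such that $B(x,t)$ is flat. Then $R > 0$
since $X$ is finite, and $R$ is either $1$-Lipschitz or identically $\infty$.
So $\hat\rho := \min\{\theta\rho, R/2\}$ is a gauge, and~(iii) holds.

\smallskip
\emph{Barriers.}
Let $\Gam$ be a chain, and let $x \in \Gam$ and $i \ge 0$ be such that
$2^{-i}\rho(x) \le 4\diam\Gam$. Choose a cell $B$ of stage $i$ with
$\phi_B(x) = 1$, and put $t := \beta\del_B s_B$. We claim that
\begin{equation} \label{eq:barrier}
w_{\hat\rho}(\Gam) \ge t/2.
\end{equation}
We may assume that $\mesh\Gam \le t$. Let $f_0$ and $f_8$ be the inputs of the
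two moves of stage $i$ with the color of $B$, and put
\[
P_a := f_a/\lam_B + a\phi_B \quad \text{for $a = 0,8$.}
\]
Let $z \in B$. Since $t \le s_B/(4L)$, any two points of $B(z,t)$ are $i$-close.
For $z' \in B(z,t)$ we have $|\phi_B(z) - \phi_B(z')| \le Lt/s_B \le \frac18$,
and~(\ref{eq:apriori}) gives
\begin{equation} \label{eq:phase}
|P_a(z) - P_a(z')| \le \frac{2MS(s_B)\,t}{\lam_B} + \frac{8Lt}{s_B}
= \Bigl(\frac{2M}{\eta} + 8L\Bigr)\beta\del_B \le \frac{\del_B}{4}.
\end{equation}

By~\ref{Lem:cells}(i), $\Gam$ is not contained in $B$. Follow $\Gam$ from $x$,
in a direction in which it leaves $B$, up to the first point $y$ with
$\phi_B(y) \le \frac12$. Call this subchain $\Gam'$. Then $\phi_B \ge \frac38$
on $\Gam'$. For each $z \in \Gam'$ it follows that $\phi_B \ge \frac14$ on
$B(z,t)$; so this ball lies in $B$, and $\chi_B = 1$ on it.
Since $f_8$ is the output of the move applied to $f_0$, the function
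$(f_8 - f_0)/\lam_B$ takes values in $[-\del_B,0]$ on $B$. Hence
\[
(P_8 - P_0)(x) - (P_8 - P_0)(y) \ge 4 - \del_B \ge 2,
\]
and so $|P_a(x) - P_a(y)| \ge 1$ for $a = 0$ or $a = 8$. Fix this $a$.
By~(\ref{eq:phase}), $P_a$ changes by at most $\del_B/4$ in each step of
$\Gam'$. Thus there are $z \in \Gam'$ and $q \in \Z$ with
$|P_a(z) - q - \del_B/2| \le \del_B/4$. By~(\ref{eq:phase}) again, $P_a$ maps
$B(z,t)$ into $[q,q+\del_B]$. On this ball the output of the move with tilt $a$
is therefore
\[
f_a^+ = f_a + \lam_B(q - P_a) = \lam_B(q - a\phi_B).
\]
In view of~(\ref{eq:tilt}), assertion~$(*)$ applies to every pair in $B(z,t)$,
with $f = f_a^+$ and $A = 8L\eta = \theta/3$. So $B(z,t)$ is flat. As
$t \le \theta s_B \le \theta\rho(z)$, we get $\hat\rho(z) \ge t/2$.
This proves~(\ref{eq:barrier}).

It remains to verify~(iv), with $\kappa_0 := \beta/(120N)$. There is nothing to
prove if $D := \diam\Gam$ is zero or if $w_\rho(\Gam) = \mesh\Gam$. Otherwise
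choose $x \in \Gam$ with $\rho(x) = w_\rho(\Gam)$. If $\rho(x) \le 4D$,
use~(\ref{eq:barrier}) with $i = 0$; then
$t/2 = \beta s_B/(60N) \ge \kappa_0\rho(x)$. If $\rho(x) > 4D$, choose
$i \ge 1$ with $2D < 2^{-i}\rho(x) \le 4D$; then $s_B \ge D$ and
$t/2 = \beta\nu(s_B)/(60N) \ge \kappa_0\nu(D)$.
\end{proof}


\section{Embeddings into products of trees}

We keep an admissible pair $(\om,\Om)$ fixed. A function $g$ is said to be
\emph{adapted} to a gauge $\rho$ if $|\Del g| \le \Om(d)$ whenever
$d(x,y) \le \rho(x)$. The next proposition is the inductive step of the
construction. The essential point is that the new functions are again adapted,
with no loss in the constant.

\begin{Pro} \label{Pro:step}
There are constants $M \ge 1$ and $\kappa \in (0,1)$, depending only on $n$ and
$c$, with the following property. Let $X$ be a finite metric space of type
$(n,c)$, and let $g_0,\dots,g_n$ be adapted to a gauge $\rho$. Then there exist
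a gauge $\rho' \le \rho/400$, functions $g_0',\dots,g_n'$ adapted to $\rho'$,
and a coloring $x \mapsto k(x) \in \{0,\dots,n\}$ of $X$ such that:
\begin{enumerate}
\item[\rm (i)]
$\Om(\rho) \le g_k - g_k' \le 6\,\Om(\rho)$ for all $k$.
\item[\rm (ii)]
$|\Del g_k'| \le 6M\,\Om(d)$ for all $k$ whenever $d(x,y) \le \rho(x)$.
\item[\rm (iii)]
$w_{\rho'}(\Gam) \ge \kappa\min\{\nu(\diam\Gam),\, w_\rho(\Gam)\}$ for every
chain $\Gam$.
\item[\rm (iv)]
For every $x \in X$, the function $g'_{k(x)}$ is constant on
$B(x,\rho(x)/(4L))$.
\item[\rm (v)]
If $\Gam$ is a chain through $x$ with $\diam\Gam \ge \rho(x)$, and $k = k(x)$,
then
\[
\ell_{g_k'}(\Gam) \le g_k'(x) - \Om(\rho(x)).
\]
If moreover $\mesh\Gam \le \rho(x)/(2L)$, then $\Gam$ contains a point $z'$ with
$k(z') \ne k$ and $\rho(z') \ge \rho(x)/2$.
\end{enumerate}
\end{Pro}

\begin{proof}
Put $M := 280(n+1)L$ and $\theta := 1/(8L)$. Fix cells for $\rho$, choose $k(x)$
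so that $\phi_{k(x)}(x) = 1$, and pick in each cell $B$ a point $x_B$ with
$\rho(x_B) = s_B$.

For each $k$ we first construct an auxiliary function $u_k$. For a cell $B$ put
\[
\begin{aligned}
h_B &:= g_k(x_B) - 2\,\Om(s_B), & a_B &:= \phi_B
  &&\text{if $B$ has color $k$,} \\
h_B &:= g_k(x_B) - 5\,\Om(s_B), & a_B &:= \phi_B \max\{0,1-4\phi_k\}
  &&\text{otherwise.}
\end{aligned}
\]
The dependence on $k$ is suppressed. For $x \in B$ we have
$|g_k(x) - g_k(x_B)| \le \Om(s_B/50) \le \Om(s_B)/7$, and therefore
\begin{equation} \label{eq:heights}
\frac{g_k(x) - h_B}{\Om(\rho(x))} \in
\begin{cases}
[1,3] & \text{if $B$ has color $k$,} \\
[4,\frac{11}{2}] & \text{otherwise.}
\end{cases}
\end{equation}
The sum $\bar a := \sum_B a_B$ over all cells is at least $\frac14$. This is
clear where $\phi_k \ge \frac14$. Elsewhere $\phi_l = 1$ for some $l \ne k$, so
that $\bar a \ge 1 - 3\phi_k$. Define
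\[
u_k := \sum_B \frac{a_B}{\bar a}\, h_B.
\]
For a cell $B$ of color $k$, it follows from~(\ref{eq:heights}) and the choice
of the weights that
\begin{equation} \label{eq:plateau}
u_k \le h_B \ \text{ on $B$}, \qquad
u_k = h_B \ \text{ on $\{\phi_B \ge \tfrac14\}$.}
\end{equation}
A $\rho$-close pair $x,y$ meets at most $n+1$ cells. For each of them,
$|\Del a_B| \le 5Ld_\rho$ and $|h_B - g_k(x)| \le 7\,\Om(m)$. Thus
$\sum_B |\Del(a_B/\bar a)| \le 8\sum_B |\Del a_B| \le 40(n+1)Ld_\rho$, and
\[
|\Del u_k| = \Bigl| \sum_B \Del(a_B/\bar a)\,\bigl(h_B - g_k(x)\bigr) \Bigr|
\le M\,\Om(m)\,d_\rho.
\]
In other words, $u_k$ satisfies~(\ref{eq:slope}).

Now let $\rho^0 := \rho$. For $k = 0,\dots,n$ in turn, apply
Proposition~\ref{Pro:flat} to $u_k$ and the gauge $\rho^k \le \rho$, and call
the results $\hat u_k$ and $\rho^{k+1}$. Put $\rho' := \rho^{n+1}$.
Then $\rho' \le \theta\rho \le \rho/400$, and~(iii) holds with
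$\kappa := \kappa_0^{n+1}$. Define
\[
\zeta_k := \min\{1,\max\{0,3-4\phi_k\}\}, \qquad
g_k' := u_k + \zeta_k(\hat u_k - u_k).
\]
Then $g_k' \le u_k$, and~(i) follows from~(\ref{eq:heights})
and~\ref{Pro:flat}(i). For a $\rho$-close pair,
\begin{equation} \label{eq:cutoff}
\begin{gathered}
\Del g_k' = (1-\zeta_k(x))\,\Del u_k + \zeta_k(x)\,\Del\hat u_k + E, \\
|E| = |\Del\zeta_k|\,|\hat u_k(y) - u_k(y)| \le 4L\theta\,\Om(m)\,d_\rho
\le \tfrac12\Om(d).
\end{gathered}
\end{equation}
With~\ref{Pro:flat}(ii) this gives
$|\Del g_k'| \le (M + 4M + \frac12)\,\Om(d)$. If $d \le \rho(x)$ and the pair
is not $\rho$-close, then $|\Del g_k'| \le (1+6L)\,\Om(d)$ by~(i)
and~(\ref{eq:close}). This proves~(ii).

To see that $g_k'$ is adapted to $\rho'$, let $d(x,y) \le \rho'(x)$. The pair is
$\rho$-close, with $Ld_\rho \le \frac18$. If $\zeta_k(x) < 1$, then
$\phi_B(x) > \frac12$ for a cell $B$ of color $k$. In this case
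$\phi_B(y) \ge \frac14$, and $\Del u_k = 0$ by~(\ref{eq:plateau}). So the first
term in~(\ref{eq:cutoff}) always vanishes. Since $\rho' \le \rho^{k+1}$, we
infer from~\ref{Pro:flat}(iii) that
$|\Del g_k'| \le (\theta + \frac12)\,\Om(d) \le \Om(d)$.

Finally, let $k = k(x)$, and let $B$ be the cell of color $k$ containing $x$.
On $B(x,\rho(x)/(4L))$ we have $\phi_B \ge \frac34$, hence $\zeta_k = 0$ and
$g_k' = h_B$. This is~(iv). A chain as in~(v) meets $B$ but is not contained in
it, so it has neighboring points $z \in B$ and $z' \notin B$. If these are not
$\rho$-close, then $d(z,z') > s_B/L \ge \rho(x)/(2L)$, and~(\ref{eq:plateau})
gives
\[
\ell_{g_k'}(\Gam) \le g_k'(z) - 2L\,\Om(d(z,z')) \le h_B - \Om(\rho(x)).
\]
If they are $\rho$-close, then $\phi_k(z') = 0$ and $d(z',x_B) \le s_B/25$.
In particular $k(z') \ne k$ and $\rho(z') \ge \frac{24}{25}s_B \ge \rho(x)/2$.
By~(\ref{eq:heights}),
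\[
g_k'(z') \le g_k(z') - 4\,\Om(\rho(z'))
\le g_k(x_B) + \bigl(\tfrac15 - \tfrac{96}{25}\bigr)\Om(s_B)
\le h_B - \Om(\rho(x)).
\]
As $g_k'(x) = h_B$, both parts of~(v) follow.
\end{proof}

\begin{Thm} \label{Thm:peaks}
There are constants $C_1,b > 0$, depending only on $n$ and $c$, such that for
every metric space $X$ of type $(n,c)$ and every admissible pair there exist
functions $g_0,\dots,g_n \colon X \to \R$ with the following properties:
\begin{enumerate}
\item[\rm (a)]
$|\Del g_k| \le C_1\Om(d)$ for all $k$ and all pairs.
\item[\rm (b)]
For all $x \ne y$ there is a $k$ such that every chain $\Gam$ from $x$ to $y$
satisfies $\ell_{g_k}(\Gam) \le g_k(x) - b\,\om(d(x,y)/(8L))$.
\item[\rm (c)]
For every chain $\Gam$,
\[
2L\,\Om(\mesh\Gam) + \max_{1 \le k \le n} \diam g_k(\Gam)
\ge b\,\om(\diam\Gam/(8L)),
\]
where the maximum is $0$ if $n = 0$.
\end{enumerate}
\end{Thm}

\begin{proof}
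Suppose first that $X$ is finite, with at least two points. Starting from the
constant gauge $\rho_0 := \diam X$ and the functions $g_k^0 := 0$, iterate
Proposition~\ref{Pro:step}. This produces gauges $\rho_j$ and functions $g_k^j$.
Let $k_j(\cdot)$ be the coloring obtained in the step from $j$ to $j+1$.
Since $\Om(\rho_{j+1}) \le \Om(\rho_j)/20$, the functions $g_k^j$ decrease to a
limit $g_k$, and
\begin{equation} \label{eq:limit}
\Om(\rho_j) \le g_k^j - g_k \le 7\,\Om(\rho_j) \quad \text{for all $j$.}
\end{equation}

Given $x \ne y$, let $j$ be the largest index with $d \le \rho_j(x)$. Then
$|\Del g_k^{j+1}| \le 6M\,\Om(d)$ by~\ref{Pro:step}(ii), and
$\rho_{j+1} \le 2d$ at both points. So~(a) holds with $C_1 := 6M + 14$.

For the other two properties, observe that
$g_k^{j+1} \le g_k + \frac{7}{20}\Om(\rho_j)$ by~(\ref{eq:limit}).
Hence~\ref{Pro:step}(v) implies that
\begin{equation} \label{eq:peak}
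\ell_{g_k}(\Gam) \le g_k(x) - \tfrac12\Om(\rho_j(x))
\quad \text{if $x \in \Gam$, $\rho_j(x) \le \diam\Gam$, $k = k_j(x)$.}
\end{equation}
Put $b := \kappa/800$. Let $t := d(x,y)$ in~(b) and $t := \diam\Gam$ in~(c),
where we may assume that $t > 0$. Put $t' := t/(8L)$ and
$\tau := \kappa\,\nu(t')$. Then $\tau \le t'$, and
\[
\Om(\tau) \ge \kappa\,\eps(t')\,\Om(t') = 800\,b\,\om(t').
\]

We prove~(b). Let $j$ be the largest index with $\rho_j(x) \ge \tau/400$, let
$k := k_j(x)$, and let $\Gam$ be a chain from $x$ to $y$. If $\rho_j(x) \le t$,
then~(\ref{eq:peak}) gives $\ell_{g_k}(\Gam) \le g_k(x) - \Om(\tau)/800$, as
required. Now suppose that $\rho_j(x) > t$. By~\ref{Pro:step}(iv), $g_k^{j+1}$
has a constant value $h$ on $B(x,2t')$. Since $\rho_{j+1}(x) < \tau/400$,
(\ref{eq:limit}) gives $h \le g_k(x) + \frac{7}{20}\Om(\tau)$. It is thus enough
to show that
\begin{equation} \label{eq:valley}
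\ell_{g_k}(\Gam) \le h - \Om(\tau).
\end{equation}
Let $\Gam'$ be the longest initial part of $\Gam$ that lies in $B(x,2t')$ and
has mesh less than $\tau$. It is not all of $\Gam$, because
$y \notin B(x,2t')$. If the next step has length at least $\tau$,
then~(\ref{eq:valley}) holds, since $g_k \le h$ at the last point of $\Gam'$.
Otherwise this step leaves the ball, so $\diam\Gam' \ge 2t' - \tau \ge t'$.
As $w_{\rho_j}(\Gam') \ge \rho_j(x) \ge \nu(t')$, we get
$w_{\rho_{j+1}}(\Gam') \ge \tau$ from~\ref{Pro:step}(iii). Hence there is a
point $z \in \Gam'$ with $\rho_{j+1}(z) \ge \tau$. By~(\ref{eq:limit}),
$g_k(z) \le h - \Om(\tau)$, and~(\ref{eq:valley}) follows again.

We prove~(c). We may assume that $\mesh\Gam < \tau/(2L)$, for otherwise
$2L\,\Om(\mesh\Gam) \ge \Om(\tau)$. Let $j \ge 1$ be the smallest index with
$\max_\Gam \rho_j \le t/2$. Then $w_{\rho_{j-1}}(\Gam) > t/2 \ge \nu(t)$, so
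$w_{\rho_j}(\Gam) \ge \tau$ by~\ref{Pro:step}(iii). Thus $\rho_j \ge \tau$ at
some point of $\Gam$. By the second part of~\ref{Pro:step}(v), $\Gam$ contains
two points with $\rho_j \ge \tau/2$ and different values of $k_j$. One of them,
say $x$, has $k := k_j(x) \ge 1$. Now~(\ref{eq:peak}) gives
\[
\diam g_k(\Gam) + 2L\,\Om(\mesh\Gam) \ge g_k(x) - \ell_{g_k}(\Gam)
\ge \tfrac14\Om(\tau).
\]

Finally, let $X$ be arbitrary, and fix $x_0 \in X$. For every finite set
$F \sub X$ containing $x_0$, take functions $g_k^F$ on $F$ as above and add
constants so that $g_k^F(x_0) = 0$. Choose an ultrafilter on the collection of
these sets that contains $\{F : x \in F\}$ for each $x \in X$. By~(a), the limits
$g_k(x) := \lim_F g_k^F(x)$ exist. Each inequality in the theorem involves only
finitely many points. Moreover, for given $x,y$, the index $k$ in~(b) is the
same for all $F$ in some member of the ultrafilter. So~(a), (b) and~(c) pass to
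the limit.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Thm:main} and~\ref{Thm:snow}.]
By Lemma~\ref{Lem:admissible} it suffices to prove the inequalities of
Theorem~\ref{Thm:main} for an admissible pair. Apply Theorem~\ref{Thm:peaks} and
Lemma~\ref{Lem:tree} to the space $(X,8Ld)$, which is of type $(n,c)$. We obtain
maps $f_0,\dots,f_n$ into metric trees such that
\[
b\,\om(d) \le \sum_{k=0}^n d(f_k(x),f_k(y)) \le (n+1)(C_1 + 4L)\,\Om(8Ld).
\]
Since $\Om(8Ld) \le 8L\,\Om(d)$, it remains to rescale the trees by $1/b$.
For $\om(t) = t^p$, formula~(\ref{eq:Om}) gives $\Om(t) = t^p/(1-p)$, and
Theorem~\ref{Thm:snow} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:finite}.]
We use the standard fact that a finite metric space is close to a snowflake.
Let $q := 1 + 1/\log|X| \le 2$, and let $d'(x,y)$ be the minimum of
$\sum_i d(z_{i-1},z_i)^q$ over all chains from $x$ to $y$. Chains with fewer
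than $|X|$ steps suffice, and $|X|^{q-1} = e$. So H\"older's inequality gives
$d^q/e \le d' \le d^q$. Hence $(X,d')$ is a metric space of type $(n,ec^2)$, and
$d/e \le (d')^p \le d$ for $p := 1/q$. Now apply Theorem~\ref{Thm:snow} to
$(X,d')$, noting that $1/(1-p) = 1 + \log|X|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:light}.]
If $p < \frac12$, replace $d$ by the metric $d^{2p}$, which is of type $(n,c)$,
and $p$ by $\frac12$. We may thus assume that $p \ge \frac12$. Apply
Theorem~\ref{Thm:peaks} with $\Om(t) = t^p$ and $\om(t) = (1-p)t^p$. The map
$G := (g_1,\dots,g_n)$ is $\sqrt{n}\,C_1$-Lipschitz with respect to $d^p$.
If a chain satisfies $(\mesh\Gam)^p \le r$ and $\diam G(\Gam) \le r$,
then~\ref{Thm:peaks}(c) gives
\[
(\diam\Gam)^p \le \frac{8L(2L+1)}{b(1-p)}\,r. \qedhere
\]
\end{proof}


\section{Diamond graphs}

For a graph $G$, let $G^+$ be obtained by replacing each edge with countably
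infinitely many paths of two edges joining its ends. Let $D_0$ be a single edge
and $D_{i+1} := D_i^+$; these are the countably branching diamond graphs.
An identification of $D_0$ with an edge of $D_1$ induces inclusions
$D_i \sub D_{i+1}$ for all $i$. The union $D$ is a connected graph, and $D^+$ is
isomorphic to $D$. Hence there is a sequence $(G_m)_{m \in \Z}$ of connected
countable graphs with $G_{m-1} = G_m^+$. Give the edges of $G_m$ length $2^m$.
Then the vertex set of $G_m$, with the path metric, is isometrically contained
in that of $G_{m-1}$. We let $Z$ be the union of all these vertex sets.

\begin{proof}[Proof of Theorem~\ref{Thm:sharp}.]
Given $s > 0$, choose $m$ with $2^{m-1} \le 3s < 2^m$. For an edge $e$ of $G_m$,
let $Z_e$ consist of its ends and of all vertices that arise from $e$ by
repeated replacement. The distances from a point of $Z_e$ to the two ends add up
to $2^m$, so $\diam Z_e \le 2^m \le 6s$. Let $\cC_0$ be the family of closed balls
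of radius $2^m/3$ about the vertices of $G_m$. Let $\cC_1$ consist of the sets
$Z_e$ with these balls removed. Points in distinct members of $\cC_0$ have
distance at least $2^m/3 > s$. The same is true for $\cC_1$, because every path
between distinct sets $Z_e$ passes through a vertex of $G_m$. So $Z$ is of type
$(1,6)$.

Now let $f \colon Z \to T_1 \times \dots \times T_N$ be as in the theorem. Denote
by $\Lambda_m \le \psi(2^m)$ the supremum of $d(f(x),f(y))$ over all edges $xy$
of $G_m$. Fix such an edge. Let $I$ be the product of the segments
$[f_k(x),f_k(y)] \sub T_k$, and let $\pi$ be the product of the nearest point
projections onto these segments. Since geodesic triangles in a tree are tripods,
\begin{equation} \label{eq:tripod}
d(f(x),v) + d(v,f(y)) = d(f(x),f(y)) + 2\,d(v,\pi(v))
\end{equation}
for every point $v$ of the product. Let $z_1,z_2,\dots$ be the middle vertices
of the paths that replace $xy$ in $G_{m-1}$, and put $v_i := f(z_i)$. For
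$i \ne j$ we have $d(z_i,z_j) = 2^m$, thus
\[
\om(2^m) \le d(v_i,\pi(v_i)) + d(\pi(v_i),\pi(v_j)) + d(\pi(v_j),v_j).
\]
As $I$ is compact, the middle term can be made arbitrarily small. Hence
$2\sup_i d(v_i,\pi(v_i)) \ge \om(2^m)$. For $v = v_i$, the left side
of~(\ref{eq:tripod}) is at most $2\Lambda_{m-1}$. Taking the supremum over $i$
and then over the edge, we obtain
\[
2\Lambda_{m-1} \ge \Lambda_m + \om(2^m) \quad \text{for all $m \in \Z$.}
\]
Dividing by $2^m$ and summing, we conclude that
\[
\frac{\psi(2^m)}{2^m} \ge \frac{\Lambda_m}{2^m}
\ge \sum_{l > m} \frac{\om(2^l)}{2^l}
\ge \sum_{l > m} \int_{2^{l-1}}^{2^l} \frac{\om(s)}{s^2}\,ds
= \frac{\Om(2^m)}{2^m}.
\]
For $2^m \le t < 2^{m+1}$ it follows that
$\psi(t) \ge \Om(2^m) \ge \Om(t)/2$. Finally, after rescaling the trees, an
embedding of $(Z,d^p)$ with distortion $K$ satisfies the hypothesis with
$\om(t) = t^p$ and $\psi(t) = Kt^p$. Hence $K \ge \Om(1) = 1/(1-p)$.
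\end{proof}


\end{document}
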